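\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{{\sc Polynomial approximation on convex domains in $\C^d$:
the Jackson--Bernstein theorem and its limits}
\thanks{{\it AMS classification:} 32E30, 41A10, 41A17, 41A25.
{\it Keywords and phrases:} holomorphic polynomials, convex domains,
direct and inverse theorems, extremal function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

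\begin{document}
\maketitle

\begin{abstract}
We prove the Jackson--Bernstein theorem, in the uniform norm, for every
bounded convex domain in $\C^d$ with Dini smooth boundary. No assumption
is made on curvature or type. The direct estimate holds for moduli of all
orders and needs only a modulus of continuity $(\log\log(1/t))^{-\alpha}$,
$\alpha>1$, for the normal. On an arbitrary convex domain it holds with
step $(\log n)^\mu/n$ for some $\mu<1$. We also show that the description
of the degree of approximation by level sets of the Green function, valid
for all convex domains in the plane, fails for some convex domain in each
dimension $d\ge3$.
\end{abstract}

\section{Motivation}

Let $f$ be holomorphic in the unit ball of $\C^d$ and continuous in its
closure, and let $E_n(f)$ be its uniform distance from the holomorphic
polynomials of degree $\le n$. Integrating $f(e^{it}z)$ against a
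trigonometric polynomial in $t$ produces an algebraic polynomial in $z$.
The periodic theory therefore applies, and for $0<\beta<k$ one obtains the
Jackson--Bernstein theorem
\begin{equation}\label{JB}
E_n(f)=O(n^{-\beta})\quad\iff\quad\omega_k(f,t)=O(t^\beta).
\end{equation}
The condition on the right defines the H\"older--Zygmund class of order
$\beta$.

For which convex domains does \eqref{JB} remain true? Shirokov proved such
a theorem for strictly convex domains \cite{s84,s93} and for strictly
pseudoconvex Runge domains \cite{s86}. He later treated further classes of
convex domains, under additional restrictions \cite{s06,s21}. Rotkevich
\cite{r1,r2} described Besov and Hardy--Sobolev spaces in the same spirit,
again for strictly pseudoconvex domains. To our knowledge, the question has
remained open for general convex domains with $C^\infty$ boundary.

The usual method is to approximate a reproducing kernel by polynomials and
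to integrate the absolute value of the error. Without information on the
curvature, the crude form of this estimate loses a power of $n$
(Lemma~\ref{lossy}), and leads to $\omega_k(f,(\log n)/n)$ in place of
$\omega_k(f,1/n)$. We remove this loss. In particular,
{\em \eqref{JB} holds for every bounded convex domain with Dini smooth
boundary} (Corollary~\ref{final}).

A second question arises for domains with corners. There \eqref{JB} fails
already for $d=1$, since polynomials approximate better near a corner. Let
\[
V_K:=\sup\{u:\ u\text{ is plurisubharmonic},\
u\le\log^+|z|+O(1),\ u\le0\text{ on }K\}
\]
be the Green (extremal) function of $K$, the closure of the domain. The
Faber operator of a planar convex domain is bounded \cite{kp}, and this
underlies Dyn'kin's description \cite{dy} of the functions with
$E_n(f)=O(n^{-\beta})$. In terms of level sets, it gives
\begin{equation}\label{level}
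E_n(f)=O(n^{-\beta})\quad\iff\quad
f=\sum_{j\ge0}g_j,\quad\sup_{\{V_K<2^{-j}\}}|g_j|=O(2^{-j\beta}),
\end{equation}
where $g_j$ is holomorphic in $\{V_K<2^{-j}\}$. The level sets of $V_K$
govern geometric rates of approximation in every dimension, by Siciak's
theorem \cite{si} (see also \cite{le}). So one may ask whether
\eqref{level} holds for all convex domains in $\C^d$. We show that
{\em it does not, for any $d\ge3$} (Corollary~\ref{nolevel}).

\section{Introduction and definitions}

Throughout, $D\subset\C^d$ is a bounded convex domain,
$\langle z,w\rangle:=\sum z_j\bar w_j$, and
\[
D_0:=D,\qquad D_s:=\{z:\dist(z,D)<s\},\quad s>0.
\]
Except in Section~\ref{secneg}, we translate and dilate $D$ so that
$B(0,r)\subset D\subset B(0,1)$ for some $r>0$. Then
\begin{equation}\label{incl}
D_{rs}\subset(1+s)D\subset D_s .
\end{equation}
We write $\|g\|_U:=\sup_U|g|$ and $\|g\|_s:=\|g\|_{D_s}$. The space of
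bounded holomorphic functions in $U$ is $H^\infty(U)$, and
$A(D):=H^\infty(D)\cap C(\overline D)$. With $\PP_n$ the holomorphic
polynomials of total degree $\le n$, put
\[
E_n(f):=\inf_{P\in\PP_n}\|f-P\|_0,\qquad
\omega_k(f,t):=\sup_{\substack{|h|\le t\\ z,\,z+kh\in D}}
\Bigl|\sum_{j=0}^k(-1)^j\binom kj f(z+jh)\Bigr|.
\]
Recall that $\omega_k(f,\lambda t)\le(1+\lambda)^k\omega_k(f,t)$. Positive
constants $c$ may change at each occurrence. They may depend on $D$ and on
fixed parameters such as $k$ and $\mu$, but never on the function, the
degree or the width of a neighborhood.

\begin{definition}
If $\partial D$ is of class $C^1$, with outer unit normal $\nu$, let
\[
\varpi(t):=\sup\{|\nu(\zeta)-\nu(\zeta')|:\
\zeta,\zeta'\in\partial D,\ |\zeta-\zeta'|\le t\}.
\]
We call $D$ Dini smooth if $\int_0^1\varpi(t)\,dt/t<\infty$.
\end{definition}

Dini smoothness implies $\varpi(t)=O(1/\log(1/t))$, and hence the much
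weaker condition
\begin{equation}\label{LL}
\varpi(t)=O\bigl((\log\log(1/t))^{-\alpha}\bigr),\quad t\to0,
\qquad\text{for some }\alpha>1.
\end{equation}

Our direct results all come from the following estimate of
Bernstein--Walsh type. Its constants do not depend on $s$.

\begin{theorem}\label{main}
There are $c,\gamma>0$ such that, for $n\ge3$, $0<s\le1$ and
$g\in H^\infty(D_s)$,
\begin{equation}\label{BW}
E_n(g)\le c\,e^{-\gamma ns/\Lambda_n}\|g\|_s ,
\end{equation}
where one may take
\begin{enumerate}
\item[\rm(a)] $\Lambda_n=1$, if \eqref{LL} holds;
\item[\rm(b)] $\Lambda_n=(\log n)^\mu$ with any fixed $\mu>0$, if
$\partial D$ is of class $C^1$;
\item[\rm(c)] $\Lambda_n=(\log n)^\mu$ with
$\mu=1-\frac{3}{2\pi}\arctan r$, for every $D$.
\end{enumerate}
\end{theorem}

For domains with corners, one would like to replace $D_s$ by a level set of
$V_{\overline D}$ and still have no loss. This is impossible.

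\begin{theorem}\label{neg}
Let $d\ge3$ and $0<\mu<1$. Put $L(\sigma):=\log\log(1/\sigma)$ if $d=3$,
and $L(\sigma):=\log(1/\sigma)$ if $d\ge4$. There are a bounded convex
domain $D\subset\C^d$, a constant $c>0$, positive numbers $\sigma_l\to0$,
and functions $F_l$, holomorphic and bounded by $1$ in
$\{V_{\overline D}<\sigma_l\}$, such that
\[
E_n(F_l)\ge c\qquad\text{for all }n\le L(\sigma_l)^\mu/\sigma_l .
\]
\end{theorem}

Theorem~\ref{main} is proved in Sections~\ref{secsmooth} and \ref{secgen},
and Theorem~\ref{neg} in Section~\ref{secneg}. The latter answers the second
question above.

\begin{corollary}\label{nolevel}
For the domain of Theorem~\ref{neg}, the implication ``$\Leftarrow$'' in
\eqref{level} is false for every $\beta>0$.
\end{corollary}

\begin{proof}
The sequences $(g_j)$ in \eqref{level} form a Banach space with norm
$\sup_j2^{j\beta}\|g_j\|_{\{V_K<2^{-j}\}}$. If the implication held, the
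continuous seminorms $n^\beta E_n(\sum g_j)$ would be uniformly bounded, by
the Banach--Steinhaus theorem. Take $j$ with $2^{-j}\le\sigma_l<2^{1-j}$,
and the sequence whose only nonzero term is $g_j=F_l$. We would get
$(n\sigma_l)^\beta E_n(F_l)\le c$ for all $n$ and all large $l$,
contrary to Theorem~\ref{neg}.
\end{proof}

\section{Auxiliary results}

We use Leray's form of the Cauchy--Fantappi\`e formula
\cite[Ch.~IV, \S3]{ra}. Let $G=\{\varrho<\mathrm{const}\}$ be a bounded
convex domain, where $\varrho$ is smooth and $\nabla\varrho\ne0$ on
$\partial G$. If $F$ is holomorphic near $\overline G$, then
\begin{equation}\label{leray}
F(z)=\frac1{(2\pi i)^d}\int_{\partial G}F(\zeta)\,
\frac{\partial\varrho\wedge(\bar\partial\partial\varrho)^{d-1}}
{\bigl(\sum_j\partial_j\varrho(\zeta)(\zeta_j-z_j)\bigr)^d},
\qquad z\in G.
\end{equation}

\begin{lemma}\label{CF}
For $0<\eta\le1$ there are a compact set
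$\Sigma\subset D_\eta\setminus\overline D$, a measure $\lambda$ on $\Sigma$
of total variation $\le c\eta^{-d}$, and polynomials $\ell_\zeta\in\PP_1$
depending continuously on $\zeta\in\Sigma$, with the following properties:
$\re\ell_\zeta\ge\eta/4$ in $D_{\eta/4}$, $|\ell_\zeta|\le3$ in $D$, and
\[
F(z)=\int_\Sigma F(\zeta)\,\ell_\zeta(z)^{-d}\,d\lambda(\zeta),
\qquad z\in D,
\]
for every $F$ holomorphic in $D_\eta$.
\end{lemma}

\begin{proof}
Let $\varrho$ be a standard mollification of $\dist(\cdot,D)$, with radius
$\eta/8$. It is convex, differs from $\dist(\cdot,D)$ by at most $\eta/8$,
and satisfies $|\nabla\varrho|\le1$ and $|\nabla^2\varrho|\le c/\eta$. For
$G:=\{\varrho<3\eta/4\}$ we have
$D_{\eta/2}\subset G\subset\overline G\subset D_\eta$.

Each point of $\Sigma:=\partial G$ is within $\eta$ of a point where
$\varrho\le\eta/8$. By convexity, $|\nabla\varrho|\ge1/2$ on $\Sigma$. Put
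$\ell_\zeta(z):=\langle\zeta-z,\nabla\varrho(\zeta)\rangle/
|\nabla\varrho(\zeta)|$ and apply \eqref{leray}. The area of $\Sigma$ is
bounded, because $G\subset B(0,2)$ is convex, and this gives the bound for
$\lambda$. The bounds for $\ell_\zeta$ follow from $G\subset B(0,2)$ and
from $B(z,\eta/4)\subset G$, $z\in D_{\eta/4}$.
\end{proof}

The next lemma is a rough version of the kernel approximation used by
Dzyadyk in one variable and by Shirokov in several (see \cite{r2}).

\begin{lemma}\label{lossy}
Let $\gamma_1:=1/(96d)$. For $0<s\le1$, $n\in\N$ and $g\in H^\infty(D_s)$,
\[
E_n(g)\le c\,s^{-2d}e^{-\gamma_1ns}\|g\|_s .
\]
\end{lemma}

\begin{proof}
Let $q(u):=1-u+u^2$. If $u=x+iy$, $x\ge0$ and $|u|\le1/2$, then
$3/4\le q(x)\le1-x/2$, and
\[
|q(u)|^2=q(x)^2+y^2\bigl(y^2+(1-2x)^2-2q(x)\bigr)\le q(x)^2 .
\]
Apply Lemma~\ref{CF} with $\eta=s$. Then $|q(\ell_\zeta/6)|\le e^{-s/48}$ in
$D$. For $N:=\lfloor n/(2d)\rfloor$, the function
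$\ell_\zeta^{-d}\bigl(1-q(\ell_\zeta/6)^N\bigr)^d$ belongs to $\PP_n$. In
$D$ it differs from $\ell_\zeta^{-d}$ by at most $(8/s)^de^{-Ns/48}$.
Integrate against $g\,d\lambda$.
\end{proof}

Smoothness of the boundary enters only through the following fact. Note
that $z$ need not be close to $\zeta$.

\begin{lemma}\label{geom}
Let $\partial D$ be of class $C^1$. For $z\in D$, $\zeta\in\partial D$,
$0<\tau\le1$ and $v\in\C^d$,
\[
\dist\bigl((1-\tau)z+\tau\zeta+v,D\bigr)\le
\bigl(\re\langle v,\nu(\zeta)\rangle\bigr)_++|v|\,\varpi(|v|/\tau).
\]
\end{lemma}

\begin{proof}
By convexity, the left side is at most $\tau\dist(\zeta+v/\tau,D)$, so it
suffices to treat $\tau=1$. Suppose that $\zeta+v\notin\overline D$, and
let $\zeta'$ be its nearest point in $\overline D$. The nearest point map is
$1$-Lipschitz, so $|\zeta'-\zeta|\le|v|$. Therefore
\begin{align*}
\dist(\zeta+v,D)&=\re\langle\zeta+v-\zeta',\nu(\zeta')\rangle
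\le\re\langle v,\nu(\zeta')\rangle\\
&\le\re\langle v,\nu(\zeta)\rangle+|v|\varpi(|v|).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{main}: smooth domains}\label{secsmooth}

We double the width of the neighborhood repeatedly, until the factor
$s^{-2d}$ in Lemma~\ref{lossy} does no harm. In each step,
Lemma~\ref{CF} is applied on a small homothetic copy of $D$. Its loss then
depends on the accuracy required in that step, and not on $s$.

In case (a), fix $1<\alpha'<\alpha$ and put $\e(R):=(\log R)^{-\alpha'}$.
In case (b), let $\e(R)$ be the constant $\min\{1/10,\mu/20\}$.

\begin{lemma}\label{step}
There is $R_*$ with the following property. If $R\ge R_*$, $\e=\e(R)$,
$0<s\le e^{-\sqrt R}/8$ and $g\in H^\infty(D_s)$, then some
$g^*\in H^\infty(D_{2s})$ satisfies
\[
\|g-g^*\|_0\le e^{-(1-4\e)R}\|g\|_s,\qquad
\|g^*\|_{2s}\le e^{(1+4\e)R}\|g\|_s .
\]
\end{lemma}

\begin{proof}
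Put
\[
\eta:=e^{-\sqrt R},\qquad\tau:=\e s/\eta,\qquad T:=2\log(16/\e).
\]
For large $R$ we have $\e\le1/10$, $\tau<1$, and
\begin{equation}\label{flat}
(T+4)\,\varpi\bigl((T+4)\eta/\e\bigr)\le\e .
\end{equation}
Indeed, in case (a) the left side is $O((\log R)^{-\alpha}\log\log R)$, and
in case (b) it tends to zero.

For $z\in D$, the function $\zeta\mapsto g((1-\tau)z+\tau\zeta)$ is
holomorphic in $D_\eta$, because $\tau\eta<s$. Its value at $\zeta=z$ is
$g(z)$. Thus, by Lemma~\ref{CF},
\begin{equation}\label{copy}
g(z)=\int_\Sigma g\bigl((1-\tau)z+\tau\zeta\bigr)\,
\ell_\zeta(z)^{-d}\,d\lambda(\zeta),\qquad z\in D .
\end{equation}
For $\zeta\in\Sigma$, let $\zeta^*\in\partial D$ be its nearest point in
$\overline D$, and set
\[
Z=Z(z,\zeta,t):=(1-\tau)z+\tau\zeta+st\,\nu(\zeta^*).
\]
Let $Q$ be the rectangle $-1-2\e\le\re t\le1-2\e$, $|\im t|\le T$, and let
$\Gamma$ be its left side.

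Suppose that $t\in Q$ and $z=z'+u$, where $z'\in D$ and $|u|\le2s$. The
vector $v:=(1-\tau)u+st\nu(\zeta^*)$ has $|v|\le(T+4)s$. Apply
Lemma~\ref{geom} to $z'$, $\zeta^*$ and $v$. By \eqref{flat} and the
inequality $\tau|\zeta-\zeta^*|<\e s$, we get
\[
\dist(Z,D)<(s\re t+|u|)_++2\e s .
\]
Hence $Z\in D_s$ in each of the two cases
\begin{equation}\label{cases}
z\in D,\ t\in Q;\qquad\qquad z\in D_{2s},\ t\in\Gamma .
\end{equation}

We now use a quenching function, as in Carleman's formula:
\[
\chi(t):=\exp\bigl(-Rt+\e R(1-\cos(t/2))\bigr).
\]
In $Q$ we have $\re\cos(t/2)\ge e^{|\im t|/2}/4$, and the right side equals
$4/\e$ when $|\im t|=T$. Therefore
\begin{equation}\label{chi}
|\chi|\le e^{(1+3\e)R}\ \text{ on }\Gamma,\qquad
|\chi|\le e^{-(1-3\e)R}\ \text{ on }\partial Q\setminus\Gamma .
\end{equation}
Since $\chi(0)=1$, Cauchy's formula and \eqref{copy} give
\[
g(z)=\frac1{2\pi i}\int_\Sigma\int_{\partial Q}
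g(Z)\,\frac{\chi(t)}t\,dt\;\ell_\zeta(z)^{-d}\,d\lambda(\zeta),
\qquad z\in D .
\]
Define $g^*$ by the same integral with $\Gamma$ in place of $\partial Q$. By
\eqref{cases}, and because $2s\le\eta/4$, it is holomorphic in $D_{2s}$.
Since $|t|\ge1/2$ on $\partial Q$, both $\|g^*\|_{2s}$ and $\|g-g^*\|_0$
are at most $cT\eta^{-2d}\|g\|_s$ times the respective bound in
\eqref{chi}. Finally, $cT\eta^{-2d}=cTe^{2d\sqrt R}\le e^{\e R}$ for large
$R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(a), (b)}]
We may assume that $R_*\ge3$, and that $R^{-1/2}\le\e(R)\le1/10$ for
$R\ge R_*$. Let
\[
\Theta_n:=\prod_{j\ge0,\ 2^j<\log^2n}\bigl(1-5\e(2^jR_*)\bigr)^{-1}.
\]
In case (a), $\Theta_n\le c$, since $\sum_j\e(2^jR_*)<\infty$. In case (b),
there are at most $1+2\log_2\log n$ factors, each at most $2^{10\e}$, so
$\Theta_n\le2(\log n)^\mu$. Thus it suffices to show that $\|g\|_s=1$
implies
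\[
E_n(g)\le ce^{-R/2},\qquad\text{where }R:=\gamma_1ns/(3\Theta_n).
\]
This is trivial if $R<R_*$. So let $R\ge R_*$, which forces $s\ge1/n$.

Define
\[
s_j:=2^js,\qquad R_0:=R,\qquad\e_j:=\e(R_j),\qquad
R_{j+1}:=\frac{2R_j}{1-5\e_j}.
\]
Let $J$ be the first index with $s_J>e^{-\sqrt{R_J}}/8$. Then $s_J\le1$. For
$j<J$ we have $1/n\le s_j<e^{-\sqrt{R_j}}$, so that $2^j\le R_j<\log^2n$.
Since $\e_j\le\e(2^jR_*)$, it follows that
\begin{equation}\label{RJ}
R_J\le2^J\Theta_nR=\gamma_1ns_J/3 .
\end{equation}

Let $g_0:=g$. For $j<J$, let $g_{j+1}:=g_j^*$ be given by Lemma~\ref{step}
with parameters $s_j$ and $R_j$. We claim that
\begin{equation}\label{ind}
\|g_j\|_{s_j}\le\exp\bigl((1-5\e_j)R_j-R/2\bigr),\qquad0\le j\le J .
\end{equation}
For $j=0$ this holds because $\e_0\le1/10$. If it holds for some $j<J$, then
$\|g_{j+1}\|_{s_{j+1}}\le\exp(2R_j-R/2)$, and
$2R_j=(1-5\e_j)R_{j+1}\le(1-5\e_{j+1})R_{j+1}$. This proves \eqref{ind}.

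Lemma~\ref{step} and \eqref{ind} now yield
\[
\|g-g_J\|_0\le\sum_{j<J}e^{-\e_jR_j-R/2}
\le e^{-R/2}\sum_{j\ge0}e^{-2^{j/2}}\le ce^{-R/2}.
\]
By Lemma~\ref{lossy}, the choice of $J$, \eqref{RJ} and \eqref{ind},
\[
E_n(g_J)\le c\exp\bigl(2d\sqrt{R_J}-3R_J+R_J\bigr)\le ce^{-R_J}\le ce^{-R}.
\]
Adding the last two estimates completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}: arbitrary convex domains}
\label{secgen}

Here we replace normal translations by complex dilations, and the rectangle
by a sector. This is a variant of Mittag-Leffler summation of a power
series. Put
\[
\theta:=\arctan r,\qquad\kappa:=\frac{2\pi}{3\theta},\qquad
a:=(\log n)^{1/\kappa},\qquad
R:=\frac{\gamma_1rns}{2\cdot8^\kappa(\log n)^\mu},
\]
where $\mu=1-1/\kappa$. Let $\|g\|_s=1$. We have to show that
$E_n(g)\le ce^{-R}$, and may assume that $R\ge2d$, so that $s\ge1/n$.

If $8as>1$, then $ns>n/(8a)$, and Lemma~\ref{lossy} gives
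\[
E_n(g)\le c\,a^{2d}e^{-\gamma_1ns}\le ce^{-\gamma_1ns/2}\le ce^{-R}.
\]

Now let $8as\le1$. Let $Q:=\{u:|u|\le8a,\ |\arg u|\le\theta\}$, and let
$\Gamma$ be the arc $|u|=8a$, $|\arg u|\le3\theta/4$. The Minkowski
functional $\mm$ of $D$ satisfies $|z|\le\mm(z)\le|z|/r$. Hence
$\mm((x+iy)z)\le(x+|y|/r)\mm(z)$ for $x\ge0$. For $u\in Q$ this gives
\[
\mm\bigl((1+s-su)z\bigr)\le
\Bigl(1+s-s|u|\,\frac{\sin(\theta-|\arg u|)}{\sin\theta}\Bigr)\mm(z).
\]
The factor on the right is at most $1+s$ in $Q$, and at most
$1+s-2as\le1-as$ on $\Gamma$. By \eqref{incl} and Cauchy's formula,
\[
g(z)=\frac1{2\pi i}\int_{\partial Q}g\bigl((1+s-su)z\bigr)\,
\frac{e^{R(u^\kappa-1)}}{u-1}\,du,\qquad z\in D,
\]
and the part $g^*$ of this integral over $\Gamma$ is holomorphic in
$(1+as)D\supset D_{ras}$.

On the two radii of $Q$ we have $\re u^\kappa=-|u|^\kappa/2$ and
$|u-1|\ge\sin\theta$. On the rest of $\partial Q\setminus\Gamma$ we have
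$\re u^\kappa\le0$. The integral of $|u-1|^{-1}$ over the circular part of
$\partial Q$ is bounded. Consequently,
\[
\|g-g^*\|_0\le ce^{-R},\qquad
\|g^*\|_{ras}\le ce^{R(8a)^\kappa}=cn^{8^\kappa R}.
\]
Since $\gamma_1nras=2\cdot8^\kappa R\log n$, Lemma~\ref{lossy} gives
$E_n(g^*)\le cn^{2d-8^\kappa R}\le ce^{-R}$. This proves part (c).\qed

\section{Proof of Theorem~\ref{neg}}\label{secneg}

Let $m:=d-1$, and write points as $(t,z)\in\C\times\C^m$. We construct $M$
monomials in $z$ whose moduli have a bounded sum on the fiber of
$\overline D$ over $t=1$, although each of them is of size about $1$
somewhere on that fiber. A slightly deeper fiber contains a torus on which
all of them have modulus $1$. A holomorphic function of $t$ can decay by
the factor $M$ between the two fibers, but a polynomial of low degree
cannot.

Fix $\kappa>1$ with $1-1/\kappa>\mu$, and put $\theta:=\pi/(6\kappa)$ and
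$b:=\pi/(2\pi-2\theta)<1$. In this section the constants $c,c_0,\dots,c_3$
depend only on $\theta$.

\medskip\noindent{\bf Part I: a lens.}
Let $\Omega$ be the closure of
$\{t:|\arg\frac{1-t}{1+t}|<\theta\}$. It is a convex lens with vertices
$\pm1$, and $0$ is an interior point. Also,
$1-\Omega\subset S:=\{w:|\arg w|\le\theta\}$. Outside $\Omega$,
\[
V_\Omega(t)=\log\Bigl|\frac{1+\xi}{1-\xi}\Bigr|,\qquad
\xi:=\Bigl(\frac{t-1}{t+1}\Bigr)^b .
\]
Near $t=1$ this is comparable to $\re\xi$. Using symmetry near $t=-1$ and
analyticity of the boundary elsewhere, we obtain
\begin{equation}\label{green}
V_\Omega(t)\asymp|t^2-1|^{b-1}\dist(t,\Omega),\qquad
t\notin\Omega,\ |t|\le2 .
\end{equation}
For small $\rho>0$, let $v_\rho(t):=V_\Omega(t/(1-\rho))$ be the Green
function of $(1-\rho)\Omega$. By \eqref{green},
\begin{equation}\label{vrho}
v_\rho\le c_1\rho^b\ \text{ on }\Omega,\qquad
v_\rho(t)\ge c_2\rho^b\ \text{ for }|t-1|\le\rho/2 .
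\end{equation}

Let $\delta>0$ be small, $V_\Omega(t)<\delta^b$ and $w:=(1-t)/\delta$. Then
\eqref{green} gives $\dist(w,S)\le c|w|^{1-b}$. As this bound is sublinear
in $|w|$, there is $c_0>0$ such that $w+c_0$ always lies in the open sector
$|\arg|<2\theta$. Since $2\theta\kappa=\pi/3$, the function
\[
\psi(t):=\exp\bigl(-(c_0+(1-t)/\delta)^\kappa\bigr)
\]
is holomorphic in $\{V_\Omega<\delta^b\}$, and there
\begin{equation}\label{psi}
|\psi(t)|\le\exp\bigl(-\tfrac12(|1-t|/\delta-c_0)_+^\kappa\bigr),\qquad
\psi(1)=e^{-c_0^\kappa}=:c_3 .
\end{equation}

\medskip\noindent{\bf Part II: the monomials.}
For $M\in\N$, put $H:=2^M$ if $m=2$, and $H:=3M^2$ if $m\ge3$.

\begin{lemma}\label{mono}
Let $a\in(0,\infty)^m$ be a unit vector, and let $X\subset\R^m$ be a bounded
set with $\sup_{x\in X}a\cdot x<1$. For all large $M$ there are distinct
$\alpha_1,\dots,\alpha_M\in\N^m$, of length at most $H^6$, and points
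$p_1,\dots,p_M\in(0,\infty)^m$, such that the functions
\[
u_j(z):=\prod_{k=1}^m(z_k/a_k)^{\alpha_{jk}},\qquad
\phi_j(x):=\sum_{k=1}^m\alpha_{jk}(x_k/a_k-1)
\]
satisfy
\[
\phi_j\le-M\ \text{ on }X,\qquad\phi_j(p_i)\le-|i-j|,\qquad
u_j(p_j)\ge e^{-3}.
\]
Moreover, $\max_j|p_j-a|\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
For $q=(a_1^2,\dots,a_m^2)$ we have $\sum_kq_k(x_k/a_k-1)=a\cdot x-1$. So
this expression has a negative supremum on $X$ for all nearby $q$. Choose
$m$ linearly independent rational vectors among these, and multiply them by
a suitable integer. We obtain an invertible matrix $A$, with entries in
$\N$, each of whose columns $q$ satisfies $\sum_kq_k(x_k/a_k-1)\le-1$ on
$X$.

For $1\le i,j\le M$ define
\begin{align*}
&e_j:=(2^j,2^{M-j}),&&y_i:=(2^{-i},2^{i-M}),&&\text{if }m=2,\\
&e_j:=(1,j,j^2,1,\dots,1),&&y_i:=(i^2+2,-2i,1,0,\dots,0),&&\text{if }m\ge3.
\end{align*}
All entries have modulus at most $H$. The product $e_j\cdot y_i$ equals
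$2^{j-i}+2^{i-j}$, respectively $(i-j)^2+2$. Thus
$e_j\cdot y_i\ge|i-j|$ and $e_j\cdot y_j=2$. Put
\[
\alpha_j:=H^4Ae_j,\qquad x_i:=H^{-4}(A^{\mathsf T})^{-1}y_i,\qquad
p_{ik}:=a_k(1-x_{ik}).
\]
Then $\alpha_j=O(H^5)$ and $x_i=O(H^{-3})$, with constants depending only on
$A$. Also, $\phi_j\le-H^4\le-M$ on $X$, and $\phi_j(p_i)=-e_j\cdot y_i$.
Finally, $\log(1-x)\ge-x-x^2$ for $|x|\le1/2$, so
$\log u_j(p_j)\ge-2-O(1/H)$.
\end{proof}

With each $M$ we associate
\[
\sigma:=H^{-6},\qquad\delta:=\sigma^{1/b},\qquad
\rho:=2\delta\bigl(c_0+(2\log M)^{1/\kappa}\bigr).
\]
As $M\to\infty$,
\begin{equation}\label{par}
\rho\to0,\qquad\sigma=o(\rho^b),\qquad
\rho^b\le c\sigma(\log M)^{1/\kappa},\qquad L(\sigma)\le c\log M .
\end{equation}

\medskip\noindent{\bf Part III: the domain.}
Choose unit vectors $a^l\in(0,\infty)^m$, $l\in\N$, with
$d_l:=\inf_{l'\ne l}|a^l-a^{l'}|>0$. Let $B_l\subset\R^m$ be the ball with
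center $a^l$ and radius $d_l^2/4$, and let $X_l:=\bigcup_{l'\ne l}B_{l'}$.
For $x\in B_{l'}$, $l'\ne l$,
\[
a^l\cdot x\le1-|a^l-a^{l'}|^2/2+d_{l'}^2/4\le1-d_l^2/4 .
\]
So Lemma~\ref{mono} applies to $a^l$ and $X_l$. Take $M=M_l\ge l$ so large
that the resulting points $p^l_i$ lie in $B_l$, and $\rho_l\le1/8$. Let
$\Pi(x)$ denote the closed polydisc with center $0$ and polyradius $x$. Let
$K$ be the closed convex hull of all the sets
\begin{equation}\label{gen}
\Omega\times\Pi(p_i^l),\qquad(1-2\rho_l)\Omega\times\Pi(a^l),\qquad
l\in\N,\quad1\le i\le M_l .
\end{equation}
Its interior $D$ is a bounded convex domain, and
$\overline D=K\subset\Omega\times\C^m$.

Fix a large $l$, and omit it from the notation. Since
$V_K(t,z)\ge V_\Omega(t)$, the function
\[
F(t,z):=\psi(t)\sum_{j=1}^Mu_j(z)
\]
is holomorphic in $U:=\{V_K<\sigma\}$.

\medskip\noindent{\bf Part IV: $F$ is bounded in $U$.}
Let $\mm$ be the Minkowski functional of $\Omega$, and let
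$\tilde z:=(|z_1|,\dots,|z_m|)$. For any $i,j$, the function
\[
\phi_i(\tilde z)+\phi_j(\tilde z)
+\frac{|i-j|}{2\rho}\bigl(\mm(t)-1+2\rho\bigr)_+
\]
is convex. Its last term is at most $|i-j|$ on $\Omega$ and vanishes on
$(1-2\rho)\Omega$. By Lemma~\ref{mono} and the equality $\phi_j(a)=0$, the
function is nonpositive on each of the sets \eqref{gen}, hence on $K$.

Now $\log|u_j(z)|\le\phi_j(\tilde z)$. Thus on $K$ we have
$\log|u_iu_j|\le0$, and $\log|u_iu_j|\le-|i-j|/2$ if
$t\notin(1-\rho)\Omega$. By \eqref{vrho}, the plurisubharmonic function
\[
W(t,z):=\log|u_i(z)u_j(z)|+\frac{|i-j|}{2c_1\rho^b}\,v_\rho(t)
\]
is nonpositive on $K$. Since $\deg u_j\le1/\sigma$, the definition of $V_K$
gives $W\le\bigl(2/\sigma+|i-j|/(2c_1\rho^b)\bigr)V_K$. Therefore
\begin{equation}\label{pair}
\log|u_i(z)u_j(z)|\le
2-\frac{|i-j|}{2c_1\rho^b}\bigl(v_\rho(t)-\sigma\bigr),
\qquad(t,z)\in U .
\end{equation}

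Let $(t,z)\in U$. Taking $i=j$ in \eqref{pair}, we see that
$|u_j(z)|\le e$. If $|t-1|\ge\rho/2$, then $|\psi(t)|\le1/M$ by
\eqref{psi}, and so $|F(t,z)|\le e$. If $|t-1|<\rho/2$, then
$v_\rho(t)-\sigma\ge c_2\rho^b/2$ by \eqref{vrho} and \eqref{par}. Choose
$i$ for which $|u_i(z)|$ is largest. Then \eqref{pair} gives
\[
|u_j(z)|^2\le\exp\bigl(2-c_2|i-j|/(4c_1)\bigr),\qquad1\le j\le M,
\]
and hence $\sum_j|u_j(z)|\le c$. As $|\psi|\le1$, we conclude that
$\|F\|_U\le c$.

\medskip\noindent{\bf Part V: the lower estimate.}
Suppose that $P\in\PP_n$ and $\|F-P\|_K\le c_3e^{-3}/2$. Then
$\|P\|_K\le c$. Let $b_j$ be the coefficient of $u_j$ in $P(1,\cdot)$.
Cauchy's inequality on $\{1\}\times\Pi(p_j)\subset K$ gives
$|b_j-c_3|\,u_j(p_j)\le c_3e^{-3}/2$, so $|b_j|\ge c_3/2$. By Bessel's
inequality on the torus $\tilde z=a$, there is $z\in\Pi(a)$ with
\[
|P(1,z)|\ge c_3\sqrt M/2 .
\]
On the other hand, $(1-2\rho)\Omega\times\{z\}\subset K$. The
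Bernstein--Walsh inequality in $t$, with \eqref{vrho} and \eqref{par}, gives
\[
|P(1,z)|\le\|P\|_K\,e^{nv_{2\rho}(1)}
\le c\exp\bigl(cn\sigma(\log M)^{1/\kappa}\bigr).
\]
Hence $n\sigma\ge c(\log M)^{1-1/\kappa}>L(\sigma)^\mu$ if $l$ is large.
Dividing $F$ by the bound from Part IV and discarding finitely many $l$, we
obtain the theorem.\qed

\section{Polynomial approximation: direct results}

\begin{theorem}\label{direct}
Let $k\in\N$, and let $\Lambda_n$ be as in Theorem~\ref{main}. For every
$f\in A(D)$,
\[
E_n(f)\le c\,\omega_k(f,\Lambda_n/n),\qquad n\ge\max\{k,3\}.
\]
In particular, $E_n(f)\le c\,\omega_k(f,1/n)$ whenever \eqref{LL} holds.
\end{theorem}

\begin{proof}
For $0<h\le h_0:=1/(2k)$, put
\[
S_hf(z):=\sum_{j=1}^k(-1)^{j-1}\binom kj f\bigl((1-jh)z\bigr).
\]
Then $\|f-S_hf\|_0\le\omega_k(f,h)$. By \eqref{incl}, $S_hf$ is holomorphic
in $D_{rh}$, and $\|S_hf\|_{rh}\le2^k\|f\|_0$. These operators commute, so
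$S_h-S_{2h}=S_h(I-S_{2h})-S_{2h}(I-S_h)$. Hence
\begin{equation}\label{diff}
\|S_hf-S_{2h}f\|_{rh}\le2^{k+1}\omega_k(f,2h),\qquad h\le h_0/2 .
\end{equation}

By Montel's theorem, $S_{h_0}$ is compact on $A(D)$, so $I-S_{h_0}$ has
closed range. It multiplies a homogeneous polynomial of degree $N$ by
$\sum_{j=0}^k(-1)^j\binom kj(1-jh_0)^N$. Up to sign, this is a $k$th
difference of $x^N$ on $[1/2,1]$, so it vanishes exactly when $N<k$. Thus
the kernel of $I-S_{h_0}$ is $\PP_{k-1}$. After subtracting an element of
$\PP_{k-1}$ from $f$, we may therefore assume that
$\|f\|_0\le c\,\omega_k(f,h_0)$.

Let $\delta:=\Lambda_n/n$ and $h_j:=2^{-j}h_0$. Let $J\ge0$ be the first
index with $h_J\le\delta$, and write
\[
f=(f-S_{h_J}f)+S_{h_0}f+\sum_{j=1}^J(S_{h_j}f-S_{2h_j}f).
\]
Applying \eqref{BW} to all terms but the first, and using \eqref{diff}, we
get
\begin{align*}
E_n(f)&\le\omega_k(f,\delta)
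+c\sum_{j=0}^Je^{-\gamma rh_j/\delta}\omega_k(f,2h_j)\\
&\le\omega_k(f,\delta)\Bigl(1+c\sum_{j=0}^J
e^{-\gamma rh_j/\delta}(1+2h_j/\delta)^k\Bigr)
\le c\,\omega_k(f,\delta).\qedhere
\end{align*}
\end{proof}

\begin{remark}
We do not decide whether $\Lambda_n=1$ is admissible in
Theorem~\ref{direct} for all convex domains in all dimensions.
Theorem~\ref{neg} does not exclude this, because near a corner the set
$\{V_{\overline D}<s\}$ can be much thinner than $D_s$.
\end{remark}

\section{Polynomial approximation: inverse theorems}

The inverse estimates depend on Bernstein's inequality
\begin{equation}\label{bern}
\|\partial_jP\|_0\le cn\|P\|_0,\qquad P\in\PP_n,\quad1\le j\le d .
\end{equation}
The next two statements are of a classical kind. We include their short
proofs.

\begin{lemma}\label{dini}
If $D$ is Dini smooth, then \eqref{bern} holds.
\end{lemma}

\begin{proof}
Let $n\ge1$, $P\in\PP_n$ and $\|P\|_0=1$. There is a least $A\ge0$ such that
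$\log|P|\le An\dist(\cdot,D)$ in $\C^d$. Let $\zeta\in\partial D$ and
$\nu=\nu(\zeta)$. For real $y$, Lemma~\ref{geom} with $\tau=1$, and the
Bernstein--Walsh inequality for $B(0,r)$, give
\[
\frac1n\log|P(\zeta+iy\nu)|\le
\min\Bigl\{A|y|\varpi(|y|),\ \log\frac{1+|y|}r\Bigr\}.
\]
Choose $y_0>0$ with $\int_0^{y_0}\varpi(y)\,dy/y\le1/2$. In a half-plane,
the logarithm of the modulus of a polynomial is majorized by its Poisson
integral. So, for $s>0$,
\[
\frac{\log|P(\zeta+s\nu)|}{ns}\le
\frac{2A}\pi\int_0^{y_0}\frac{\varpi(y)}y\,dy
+\frac2\pi\int_{y_0}^\infty\log\frac{1+y}r\,\frac{dy}{y^2}
\le\frac A2+c .
\]
Every point at distance $s$ from $D$ has the form $\zeta+s\nu(\zeta)$.
Hence $A\le2c$. Thus $\|P\|_{1/n}\le c$, and Cauchy's estimate gives
\eqref{bern}.
\end{proof}

\begin{theorem}\label{inverse}
If \eqref{bern} holds, then, for $f\in A(D)$ and $k,n\in\N$,
\[
\omega_k(f,1/n)\le cn^{-k}\sum_{j=0}^n(j+1)^{k-1}E_j(f).
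\]
\end{theorem}

\begin{proof}
We follow Bernstein's argument. By \eqref{bern} and the convexity of $D$,
$\omega_k(P,t)\le c(Nt)^k\|P\|_0$ for $P\in\PP_N$. Let $P_{-1}\in\PP_0$ and
$P_j\in\PP_{2^j}$, $j\ge0$, be best approximations to $f$. If
$2^J\le n<2^{J+1}$, then
\[
\omega_k(f,1/n)\le2^kE_{2^J}(f)
+cn^{-k}\sum_{j=0}^J2^{jk}\|P_j-P_{j-1}\|_0 .
\]
It remains to use $\|P_j-P_{j-1}\|_0\le2\|f-P_{j-1}\|_0$ and the
monotonicity of $E_j(f)$.
\end{proof}

Under \eqref{LL}, Bernstein's inequality is exactly what is needed for the
Jackson--Bernstein theorem.

\begin{theorem}\label{iff}
Suppose that $D$ satisfies \eqref{LL}. Then \eqref{JB} holds for all
$f\in A(D)$, $k\in\N$ and $0<\beta<k$ if and only if \eqref{bern} holds.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems~\ref{direct} and \ref{inverse}.

Conversely, assume \eqref{JB} with $k=1$ and $\beta=1/2$. Consider the
Banach space of those $f\in A(D)$ for which the norm
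$\|f\|_0+\sup_nn^{1/2}E_n(f)$ is finite. The Banach--Steinhaus theorem,
applied to the seminorms $t^{-1/2}\omega_1(f,t)$, gives
$\omega_1(P,t)\le c(nt)^{1/2}\|P\|_0$ for $P\in\PP_n$. Take $t=a/n$, with a
small fixed $a>0$. Then $\|P\|_D\le2\|P\|_{(1-t)D}$ for all $P\in\PP_n$.
After a dilation, \eqref{incl} gives $\|P\|_{rt}\le2\|P\|_0$, and
\eqref{bern} follows from Cauchy's estimate.
\end{proof}

Combining Lemma~\ref{dini} with Theorem~\ref{iff}, we obtain the result
announced in Section~1.

\begin{corollary}\label{final}
Let $D\subset\C^d$ be a bounded convex domain with Dini smooth boundary,
and let $f\in A(D)$, $k\in\N$ and $0<\beta<k$. Then
$E_n(f)=O(n^{-\beta})$ if and only if $\omega_k(f,t)=O(t^\beta)$.
\end{corollary}

\end{document}
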